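\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\bd}{\mathbf{d}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\convlaw}{\overset{d}{\longrightarrow}}
\newcommand{\eqlaw}{\overset{d}{=}}
\newcommand{\wick}[1]{{:}\,#1\,{:}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\vol}{Vol}
\DeclareMathOperator{\sgn}{sgn}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}[definition]{Remark}
\newtheorem{example}[definition]{Example}
\newtheorem{assumption}{Assumption}[section]

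\title{Asymptotic separability is generic: limit theorems for anisotropic functionals of stationary Gaussian fields with non-separable covariance function}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider non-linear functionals of a stationary Gaussian field on $\R^{d_1}\times\R^{d_2}$, isotropic in each block, over windows whose two factors grow at different rates. We show that the separable behaviour recently found for Gneiting covariances is a general phenomenon, present at every Hermite rank. Under a weak monotonicity condition, convergence in law is equivalent to convergence of variances, and outside countably many growth curves the limit is either Gaussian or a $2$-domain Hermite law. For non-negative covariances given by an explicit formula, in the sense of o-minimal geometry, no convergence has to be assumed: the limit exists for all but finitely many growth exponents and is determined by the growth of the variance. We also describe the limits on the exceptional curves, and show that every countable set of exceptional exponents occurs. Finally, we prove that the scaling limits of an arbitrary two-parameter random field are multi-self-similar outside countably many growth curves.
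\end{abstract}

\section{Introduction}

Gaussian fields indexed by space and time are standard models for environmental and geophysical data, and many of the covariance functions used in practice are not separable; see e.g.\ \cite{Gne02,FS11}. Such data are collected on windows whose spatial and temporal sizes need not be comparable. This raises the question of which limit laws can appear when a non-separable field is observed on an anisotropically growing window.

Let $d=d_1+d_2$, and let $B=(B_x)_{x\in\R^d}$ be a continuous, centered, stationary Gaussian field with unit variance and covariance function $C$. Let $\varphi=\sum_{q\ge0}a_qH_q$ be the Hermite expansion of a non-constant function with $\E[\varphi(B_0)^2]<\infty$, and let $R=\min\{q\ge1:a_q\ne0\}$ be its Hermite rank. For $t=(t_1,t_2)\in(0,\infty)^2$ and $x=(x_1,x_2)\in\R^{d_1}\times\R^{d_2}$, write $t\cdot x=(t_1x_1,t_2x_2)$ and $x/t=(x_1/t_1,x_2/t_2)$. Fix a product $D=D_1\times D_2$ of convex bodies. For a \emph{test function} $f$, that is, a bounded measurable function with compact support, set
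\begin{equation}\label{eq:Y}
Y_t(f)=\int_{\R^d}f(x/t)\,\big(\varphi(B_x)-a_0\big)\,dx,\qquad
\widetilde Y_t(f)=\frac{Y_t(f)}{\sqrt{\Var Y_t(\one_D)}} .
\end{equation}
Thus $\widetilde Y_t(\one_D)$ is the standardized integral of $\varphi(B)$ over $t_1D_1\times t_2D_2$. Since \eqref{eq:Y} is linear in $f$, convergence in law for every $f$ implies joint convergence for any finite family of windows.

For $t_1=t_2$, the classical results are those of Breuer and Major \cite{BM83}, Dobrushin and Major \cite{DM79} and Taqqu \cite{T79}. For separable covariances $C=C_1\otimes C_2$ and unrelated $t_1,t_2$, Leonenko, Maini, Nourdin and Pistolato \cite{pdom} obtained Gaussian and \emph{$2$-domain Hermite} limits. In \cite{LMNP}, the same authors found that the non-separable Gneiting covariances produce the limits of a separable model, and called this \emph{asymptotic separability}. Their proof is a computation with the Gneiting formula. It requires a relation between $t_1$ and $t_2$ and, in the non-central regime, $R=2$.

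\subsection*{Main contribution}

We show that asymptotic separability is caused by the anisotropic growth of the window, and does not depend on the form of the covariance.
\begin{itemize}
\item[(i)] Outside countably many growth curves, any limiting covariance of \eqref{eq:Y} is separable. Under a weak monotonicity condition, the Gaussian and $2$-domain Hermite laws are then the only possible limits, for every Hermite rank (Theorem~\ref{thm:generic}).
\item[(ii)] For covariances given by an explicit formula, these limits exist for all but finitely many growth exponents (Theorem~\ref{thm:tame}). We assume no regular variation and nothing on the spectral measure.
\item[(iii)] Under the monotonicity condition we describe all limits, including those on the exceptional curves (Theorem~\ref{thm:all}). Any countable set of exponents can be exceptional (Theorem~\ref{thm:sharp}).
\item[(iv)] The underlying principle holds for every two-parameter random field, without Gaussianity, stationarity or moments (Theorem~\ref{thm:lamperti}).
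\end{itemize}

\subsection*{Related results}

Ruiz-Medina \cite{RM26} proved space-time non-central limit theorems for $R=2$, taking asymptotic separability as a hypothesis. For $t_1=t_2$, Maini \cite{Maini} derived asymptotic covariances from the regular variation of the integrated covariance, a quantity which is also central here.

The closest body of work is the theory of \emph{scaling transitions}, started by Puplinskait\.e and Surgailis \cite{PS15,PS16}. They computed the limits of particular planar fields along $t_2=t_1^\alpha$, and found one critical exponent, with a fixed limit on each side of it. The same picture holds for non-linear functionals of a class of long-range dependent moving averages \cite{PiS17}. Related models appear in \cite{BDW17}, and linear fields with other transition patterns in \cite{DP21}. In these works the non-critical limits are found, model by model, to be self-similar in each coordinate separately. The general results we know are of Lamperti type \cite{Lam62}. Convergence along one power curve gives self-similarity in the direction of that curve \cite{PS16}. Convergence to a common limit however $t_1,t_2\to\infty$ gives self-similarity in each coordinate \cite{DaP19}. We obtain the second conclusion from convergence along a single curve, outside a countable family. To the best of our knowledge, no general bound on the set of critical growth rates was known.

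\subsection*{Some notation}

We write $\bd=(d_1,d_2)$ and $t^\beta=t_1^{\beta_1}t_2^{\beta_2}$. Products, exponentials and logarithms of pairs are taken coordinatewise, and $t\to\infty$ means that both coordinates diverge. The Euclidean and supremum norms are $\|\cdot\|$ and $|\cdot|$. For a test function $f$ we put $g_f(z)=\int f(x)f(x+z)\,dx$, a continuous function with compact support, and $g_A=g_{\one_A}$ is the covariogram of $A$. Convergence of locally finite measures is always vague convergence.

\subsection{Setting and main results}

The first assumption is in force in all statements about \eqref{eq:Y}. Its sign condition is automatic when $R$ is even.

\begin{assumption}[Standing]\label{ass:basic}
We have $C(x)=c(\|x_1\|,\|x_2\|)$ for some function $c$, and $C(x)\to0$ as $\|x\|\to\infty$. Moreover, $R\ge2$ and $C^R\ge0$.
\end{assumption}

Each of the next two assumptions excludes seasonal oscillations, which are known to create further limit laws already in dimension one \cite{Ros81}.

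\begin{assumption}[Quasi-monotonicity]\label{ass:mono}
We have $c\ge0$, and there is $\kappa\in\R^2$ such that, for each $i=1,2$, the function $r^\kappa c(r)$ is either non-increasing in $r_i$ on $(0,\infty)^2$ or non-decreasing in $r_i$ on $(0,\infty)^2$.
\end{assumption}

This holds with $\kappa=0$ for all mixtures of products of non-negative, non-increasing radial covariances. It holds with $\kappa=(0,1)$ for the whole Gneiting class $c(r)=c_2(r_2)\,c_1(r_1c_2(r_2)^{1/d_1})$ of \cite{LMNP}. Indeed, $c_1$ and $c_2$ are non-increasing, and $r_2c_2(r_2)$ is non-decreasing because $1/c_2$ is positive and concave.

\begin{assumption}[Tameness]\label{ass:tame}
There is an o-minimal expansion of $(\R,+,\cdot,\exp)$ for which one of the following holds:
\begin{itemize}
\item[(a)] $c$ is definable;
\item[(b)] Assumption~\ref{ass:mono} holds, and $c(r)=\int_{(0,1)^m}k(r,\xi)\,d\xi$ for a bounded definable $k\ge0$.
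\end{itemize}
\end{assumption}

The terminology is recalled in Section~\ref{sec:omin}. Case (a) contains every function obtained from constants and coordinates by finitely many algebraic operations, real powers, exponentials, logarithms, maxima, error functions and Mat\'ern functions. Case (b) adds scale mixtures which have no closed form.

\begin{definition}[Growth curve]
A \emph{growth curve} is a continuous map $t:[0,\infty)\to(0,\infty)^2$ whose coordinates are non-decreasing and unbounded. Two growth curves are \emph{equivalent} if the images of their logarithms are at finite Hausdorff distance.
\end{definition}

For instance, $t_2=t_1^\alpha$ is equivalent to $t_2=3t_1^\alpha$, but not to $t_2=t_1^\alpha\log t_1$. The rescaled covariance is recorded by
\begin{equation}\label{eq:nu}
C_t(x)=\frac{C(t\cdot x)}{m_t},\qquad \nu_t(dx)=C_t(x)^R\,dx,\qquad\text{where }\ m_t=\Big(\int C(t\cdot x)^Rg_D(x)\,dx\Big)^{1/R}.
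\end{equation}

Two kinds of limits will appear. We denote by $G_\nu(f)$ a centered Gaussian variable with variance $\int g_f\,d\nu$. We denote by $W_{K,R}(f)$ the $R$th Wick power of a generalized Gaussian field with covariance $K$, tested on $f$ and normalized to have variance $\int g_fK^R$; see Section~\ref{sec:wick}.

\begin{definition}[Separable limits]\label{def:sep}
For $\beta\in[0,\infty)^2$, let $\mu_\beta$ be the multiple of $\mu^{(1)}\otimes\mu^{(2)}$ with $\int g_D\,d\mu_\beta=1$, where
\[
\mu^{(i)}=\delta_0\ \text{ if }\beta_i=0,\qquad \mu^{(i)}(dx_i)=\|x_i\|^{\beta_i-d_i}dx_i\ \text{ if }\beta_i>0 .
\]
For $\beta\in[0,d_1]\times[0,d_2]$, define
\[
Z_\beta(f)=\begin{cases}G_{\mu_\beta}(f)&\text{if }\beta_1\beta_2=0,\\[2pt] \sgn(a_R)\,W_{K_\beta,R}(f)&\text{if }\beta_1\beta_2>0,\end{cases}
\]
where, in the second case, $K_\beta\ge0$ is given by $\mu_\beta=K_\beta^R\,dx$.
\end{definition}

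In the second case $K_\beta$ is proportional to $\|x_1\|^{-\rho_1}\|x_2\|^{-\rho_2}$, with $\rho_i=(d_i-\beta_i)/R$. Up to its sign, $Z_\beta(\one_D)$ is then the $2$-domain Hermite variable of \cite{pdom}, with the boundary value $\rho_i=0$ now allowed.

We can now state the main results.

\begin{theorem}\label{thm:generic}
There is a countable family of growth curves, called \emph{critical}, with the following property. Let $t$ be a growth curve which is not equivalent to a critical one, and suppose that $\Var\widetilde Y_t(f)$ converges along it for every test function $f$. Then $\nu_t\to\mu_\beta$ for some $\beta\in[0,d_1]\times[0,d_2]$. Moreover, if $\beta_1\beta_2=0$, or if Assumption~\ref{ass:mono} holds, then
\[
\widetilde Y_t(f)\convlaw Z_\beta(f)\qquad\text{for every test function }f.
\]
\end{theorem}

For tame covariances the convergence is automatic. Put
\begin{equation}\label{eq:tau}
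V(t)=\int_{\|x_1\|\le t_1,\ \|x_2\|\le t_2}C(x)^R\,dx,\qquad
\tau(\gamma)=\lim_{\lambda\to\infty}\frac{\log V(e^{\lambda\gamma})}{\lambda},\quad\gamma\in(0,\infty)^2 .
\end{equation}

\begin{theorem}\label{thm:tame}
Suppose that Assumption~\ref{ass:tame} holds. Then the limit $\tau(\gamma)$ exists for all $\gamma$, and there is a finite set $E\subset(0,\infty)$ with the following property. If $t\to\infty$ and
\[
\frac{\log t_2}{\log t_1}\longrightarrow\alpha\in(0,\infty)\setminus E,
\]
then $\tau$ is differentiable at $(1,\alpha)$ and, for every test function $f$,
\[
\widetilde Y_t(f)\convlaw Z_\beta(f),\qquad\text{with }\ \beta=\nabla\tau(1,\alpha).
\]
Moreover, $\Var Y_t(\one_D)\sim\ell\,t^{\bd}\,V(t)$ for a constant $\ell>0$.
\end{theorem}

\begin{remark}
Near the exponent $\alpha$, the variance grows with index $d_i+\beta_i$ in $t_i$. The limit is therefore Gaussian exactly when, for at least one block, this index is that of the volume. This extends to non-separable fields the principle of \cite{pdom} that one short-range block suffices for a central limit theorem. Which block is short-range may now depend on $\alpha$.
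\end{remark}

The next result holds for every way of growing, critical or not. It shows that, under Assumption~\ref{ass:mono}, the hypothesis on the variances in Theorem~\ref{thm:generic} is also necessary.

\begin{theorem}\label{thm:all}
Suppose that Assumption~\ref{ass:mono} holds, and let $t\to\infty$ along any sequence. The following are equivalent:
\begin{itemize}
\item[(a)] $\widetilde Y_t(f)$ converges in law for every test function $f$;
\item[(b)] $\Var\widetilde Y_t(f)$ converges for every test function $f$;
\item[(c)] $\nu_t$ converges to a measure $\nu$.
\end{itemize}
They always hold along a subsequence. When they hold, let $\nu=K^R\,dx+\nu_{\rm sing}$, with $K\ge0$, be the Lebesgue decomposition of $\nu$. Then $K$ and $\nu_{\rm sing}$ are positive definite, and
\[
\widetilde Y_t(f)\convlaw\sgn(a_R)\,W_{K,R}(f)+G_{\nu_{\rm sing}}(f),
\]
where the two terms are independent.
\end{theorem}

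Finally, the word ``countable'' in Theorem~\ref{thm:generic} cannot be improved.

\begin{theorem}\label{thm:sharp}
Let $E\subset(0,\infty)$ be finite or countable. There is a covariance satisfying Assumptions~\ref{ass:basic} and~\ref{ass:mono} such that the conditions of Theorem~\ref{thm:all} hold along $t_2=t_1^\alpha$ for every $\alpha>0$, and the limit $\nu$ is a product measure if and only if $\alpha\notin E$.
\end{theorem}

\subsubsection{Overview of the proof}

In logarithmic coordinates, rescaling the two blocks translates the growth curve. If a limit is not self-similar in each block, then the curve and one of its translates have different limits. They bound a strip which no curve with nearly the same limit can cross. This leaves room for only countably many such curves. The argument is modelled on Bagemihl's theorem on ambiguous boundary points \cite{Bag55}. A block-isotropic measure which is self-similar in each block is one of the $\mu_\beta$.

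To pass from measures to laws we smooth the rescaled field, in the spirit of the spectral truncation of \cite{DM79}. The smoothed part converges to a Wick power. The remainder has vanishing contractions, so it is asymptotically Gaussian and independent of the first part.

The difficulty in Theorem~\ref{thm:tame} is that parametric integrals of definable functions need not be definable; see the discussion in \cite{CCRS}. We write $V$ as a volume and apply a Steiner-type compression twice. This factors $V$ into a definable function and a term which varies slowly in all but finitely many directions.

\subsubsection{Further remarks and example}

\begin{remark}[Scope]
Theorem~\ref{thm:tame} does not assert convergence when $\alpha\in E\cup\{0,\infty\}$. For quasi-monotone covariances those cases fall under Theorem~\ref{thm:all}. We do not treat odd ranks for covariances of variable sign, nor tightness in function spaces.
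\end{remark}

\begin{remark}[More than two blocks]\label{rem:p}
Theorems~\ref{thm:tame} and~\ref{thm:all} hold for $p$ blocks, with the same proofs. The limit $Z_\beta$ is Gaussian when some $\beta_i$ vanishes, and $E$ is replaced by a closed definable cone of directions $\gamma\in(0,\infty)^p$ with empty interior. Theorem~\ref{thm:generic} holds along the curves $t=e^{\lambda\gamma}$ for all $\gamma$ outside countably many Lipschitz hypersurfaces; see Remark~\ref{rem:pproof}.
\end{remark}

\begin{example}
Let $b>0$ and $0\le b_i<d_i/R$, and consider
\[
c(r)=(1+r_1)^{-b_1}(1+r_2)^{-b_2}(1+r_1+r_2)^{-b}.
\]
This is a gamma mixture of the functions $e^{-\xi_1r_1-\xi_2r_2}$, of the type studied in \cite{FS11}, so it defines a covariance in all dimensions. With $A_i=d_i-Rb_i>0$, a dyadic decomposition of the integral in \eqref{eq:tau} gives
\[
\tau(\gamma)=\max_{0\le\eta_i\le\gamma_i}\big(A_1\eta_1+A_2\eta_2-Rb\max(\eta_1,\eta_2)\big).
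\]
Theorem~\ref{thm:tame} gives the following for all but finitely many $\alpha<1$.
\begin{itemize}
\item If $Rb<A_1$, the limit is $2$-domain Hermite, with $(\rho_1,\rho_2)=(b_1+b,\,b_2)$.
\item If $Rb\ge A_1$, the limit is Gaussian, with $\beta=(0,\,(A_1+A_2-Rb)_+)$.
\end{itemize}
For $\alpha>1$ the indices are exchanged. In particular, if $A_2\le Rb<A_1$, the fluctuations are non-Gaussian when the first block grows faster and Gaussian when the second does.
\end{example}

\subsection{Asymptotic separability}\label{sec:sep}

Every $Z_\beta$ is the limit of a separable model. Indeed, take $C_i(x_i)=(1+\|x_i\|^2)^{-(d_i-\beta_i)/(2R)}$ if $\beta_i<d_i$, and $C_i(x_i)=(1+\log(1+\|x_i\|^2))^{-1}$ if $\beta_i=d_i$. For $C_1\otimes C_2$, Karamata's theorem gives $V(u\cdot t)/V(t)\to u^\beta$. Hence $\nu_t\to\mu_\beta$, and Theorem~\ref{thm:all} yields the limit $Z_\beta$. Theorems~\ref{thm:generic} and~\ref{thm:tame} thus say that $C$ can be replaced by a separable covariance without changing the limit. For $\varphi=H_2$, convergence in law implies convergence of cumulants, so the cumulant factorization of \cite{LMNP} holds along the curves in question.

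Separability has a counterpart for general fields. Let $S=(S(t))_{t\in(0,\infty)^2}$ be any family of real random variables, for instance the centered partial sums of a planar random field. A field $Z$ is a \emph{scaling limit} of $S$ along a growth curve $t(\lambda)$ if, for some constants $A(\lambda)>0$,
\[
\Big(\frac{S(u\cdot t(\lambda))}{A(\lambda)}\Big)_{u\in(0,\infty)^2}\longrightarrow\big(Z(u)\big)_{u\in(0,\infty)^2}\qquad\text{as }\lambda\to\infty
\]
in finite-dimensional distributions, where $Z$ is continuous in probability and no $Z(u)$ vanishes almost surely. Following \cite{GPT07}, $Z$ is \emph{multi-self-similar} if there is $H\in\R^2$ such that, for all $v\in(0,\infty)^2$,
\[
\big(Z(v\cdot u)\big)_u\eqlaw\big(v_1^{H_1}v_2^{H_2}Z(u)\big)_u .
\]

\begin{theorem}\label{thm:lamperti}
For every random field $S$ there is a countable family of growth curves such that every scaling limit of $S$, along a growth curve equivalent to none of them, is multi-self-similar.
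\end{theorem}

In particular, there are only countably many $\alpha$ for which some growth curve with $\log t_2/\log t_1\to\alpha$ carries a scaling limit that is not multi-self-similar. The proof of Theorem~\ref{thm:sharp} shows that countably many exceptions are needed here too.

\subsection{Plan of the paper}

Section~\ref{sec:prelim} collects preliminaries. Section~\ref{sec:cross} contains the crossing argument and the proof of Theorem~\ref{thm:lamperti}. Section~\ref{sec:var} determines the limits of $\nu_t$, and Section~\ref{sec:lt} proves Theorems~\ref{thm:generic}--\ref{thm:sharp}. Appendix~\ref{sec:app} contains the results on volumes of definable sets.

\section{Preliminaries}\label{sec:prelim}

\subsection{Chaotic decompositions and fourth moment theorems}

We use the notation of \cite{NP12}. Given an isonormal process over a Hilbert space $\mathcal H$, $I_q$ is the multiple integral, $\otimes_r$ is the $r$th contraction and $\mathsf D$ is the Malliavin derivative. If $X(x)=I_1(e_x)$, then $\wick{X(x)^q}=I_q(e_x^{\otimes q})$, which equals $H_q(X(x))$ when $\|e_x\|=1$. By orthogonality of the chaoses,
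\begin{equation}\label{eq:var}
\Var Y_t(f)=t^{2\bd}\sum_{q\ge R}q!\,a_q^2\int C(t\cdot x)^qg_f(x)\,dx .
\end{equation}

We need a known joint form of the Fourth Moment Theorem \cite{NuP05}; compare \cite{NOL08,NR14}.

\begin{lemma}\label{lem:indep}
Let $F_n=I_q(h_n')$ and $G_n=I_q(h_n)$ have bounded variances, with $q\ge2$. Suppose that $F_n\convlaw F$, that $\E[G_n^2]\to\sigma^2$, that $\E[F_nG_n]\to0$, and that $\|h_n\otimes_rh_n\|\to0$ for $1\le r<q$. Then $(F_n,G_n)\convlaw(F,G)$, where $G\sim\mathcal N(0,\sigma^2)$ is independent of $F$.
\end{lemma}

\begin{proof}
For $1\le r<q$ we have $\|h_n\otimes_rh_n'\|^2\le\|h_n\otimes_{q-r}h_n\|\,\|h_n'\|^2\to0$. By the product formula, $\langle\mathsf DF_n,\mathsf DG_n\rangle\to0$ and $\frac1q\|\mathsf DG_n\|^2\to\sigma^2$ in $L^2$. Let $\phi_n(a,b)=\E[e^{iaF_n+ibG_n}]$. Integration by parts gives
\[
\partial_b\phi_n=-\tfrac1q\,\E\Big[\big(a\langle\mathsf DF_n,\mathsf DG_n\rangle+b\|\mathsf DG_n\|^2\big)e^{iaF_n+ibG_n}\Big]=-b\sigma^2\phi_n+o(1),
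\]
locally uniformly in $b$. Hence $\phi_n(a,b)=e^{-\sigma^2b^2/2}\phi_n(a,0)+o(1)$.
\end{proof}

\begin{theorem}[{\cite[Theorems 5.2.7 and 6.3.1]{NP12}}]\label{thm:631}
Let $F_n=\sum_{q\ge1}F_{n,q}$, with $F_{n,q}$ in the $q$th chaos. Suppose that $\Var F_{n,q}\to\sigma_q^2$ and $F_{n,q}\convlaw\mathcal N(0,\sigma_q^2)$ for each $q$, and that $\sup_n\sum_{q>N}\Var F_{n,q}\to0$ as $N\to\infty$. Then $F_n\convlaw\mathcal N(0,\sum_q\sigma_q^2)$.
\end{theorem}

\subsection{Wick powers and Hermite distributions}\label{sec:wick}

Fix an even, smooth, compactly supported probability density $\chi$, and set $\chi_\varepsilon=\varepsilon^{-d}\chi(\cdot/\varepsilon)$. Let $K\in L^q_{\rm loc}(\R^d)$ be even and positive definite, in the sense that $\int g_fK\ge0$ for all test functions $f$. Let $X$ be the centered generalized Gaussian field with covariance $K$. We define
\begin{equation}\label{eq:wick}
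W_{K,q}(f)=\lim_{\varepsilon\to0}\frac1{\sqrt{q!}}\int f(x)\,\wick{(X*\chi_\varepsilon)(x)^q}\,dx\qquad\text{in }L^2 .
\end{equation}
The limit exists because the covariance of the terms with indices $\varepsilon,\varepsilon'$ is $\int g_f\,(K*\chi_\varepsilon*\chi_{\varepsilon'})^q$, which tends to $\int g_fK^q$. In the spectral representation of $X$, $\sqrt{q!}\,W_{K,q}(f)$ is the multiple integral of $\widehat f(\xi_1+\dots+\xi_q)$. For $K=K_\beta$, $q=R$ and $f=\one_D$, this is how the $2$-domain Hermite variable is defined in \cite{pdom}. For $R=2$ it is the $2$-domain Rosenblatt variable.

\subsection{Miscellanea}

\subsubsection{Covariograms}

\begin{lemma}\label{lem:compact}
The family $(\nu_t)$ is relatively compact. Every limit point $\nu$ has the following properties.
\begin{itemize}
\item[(i)] It is invariant under $O(d_1)\times O(d_2)$, and $\int g_D\,d\nu=1$.
\item[(ii)] We have $\sup_z\nu(Q+z)<\infty$ for every compact $Q$, and $\int g_A\,d\nu>0$ for every convex body $A$.
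\item[(iii)] It is determined by the numbers $\int g_f\,d\nu$.
\end{itemize}
\end{lemma}

\begin{proof}
Since $C^R$ is a covariance, the Cauchy--Schwarz inequality for $\one_A$ and its translates gives
\[
\int g_A(x-z)\,\nu_t(dx)\le\int g_A\,d\nu_t,\qquad z\in\R^d .
\]
This inequality passes to limit points. The function $g_A$ is non-negative and bounded away from zero near the origin. For $A=D$ the right-hand side is $1$, so $\sup_{t,z}\nu_t(Q+z)<\infty$. This gives compactness and the first part of (ii), while (i) is inherited from $\nu_t$. If $\int g_A\,d\nu=0$, the inequality forces $\nu=0$, which contradicts (i). Finally, $\nu$ is even, so by polarization the numbers $\int g_f\,d\nu$ determine the integrals of all convolutions of two test functions. This proves (iii).
\end{proof}

\subsubsection{Definable functions}\label{sec:omin}

An \emph{o-minimal expansion} of $(\R,+,\cdot,\exp)$ is a class of subsets of the spaces $\R^n$, called \emph{definable}. It contains the semialgebraic sets and the graph of $\exp$, and it is closed under Boolean operations, products and projections. Its subsets of $\R$ are required to be finite unions of points and intervals. A function is definable if its graph is. Suprema, limits and derivatives of definable functions are definable. We use the following facts from \cite{vdD98}.
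\begin{itemize}
\item[(O1)] A definable function of one variable has a limit in $[-\infty,\infty]$ at infinity.
\item[(O2)] In a definable family of subsets of $\R$, the number of connected components is bounded. In particular, the length of bounded members is a definable function of the parameter.
\item[(O3)] A definable set with empty interior is nowhere dense. A definable function on an open set is $C^1$ outside a closed definable set with empty interior.
\item[(O4)] From a definable family of non-empty sets one can select points definably.
\end{itemize}
The smallest class containing the semialgebraic sets and $\exp$, and closed under these operations, is o-minimal \cite{Wil96}. It has an o-minimal enlargement which contains the solutions, on intervals, of all equations $y'=F(x,y)$ with $F$ definable and $C^1$ \cite{Spe99}. This enlargement contains the error function. It also contains the Mat\'ern functions, since their logarithmic derivatives solve Riccati equations on $(0,\infty)$.

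\section{Proofs}\label{sec:proofs}

\subsection{Critical curves}\label{sec:cross}

Let $\Phi:\R^2\to\mathbb C$ be an arbitrary function. Call a growth curve $t$ \emph{ambiguous} for $\Phi$ if, for some $w\in\mathbb Q^2$, the limits of $\Phi(\log t(\lambda))$ and $\Phi(\log t(\lambda)+w)$ as $\lambda\to\infty$ exist and are different.

\begin{lemma}\label{lem:cross}
The growth curves which are ambiguous for $\Phi$ lie in countably many equivalence classes.
\end{lemma}

\begin{proof}
Use the coordinates $a=s_1+s_2$ and $b=s_2-s_1$ on $\R^2$. Since $t_1$ and $t_2$ are non-decreasing, the image of $\log t$ is the graph of a $1$-Lipschitz function $b=\sigma(a)$ on a half-line. Its translate by $w$ is the graph of
\[
\sigma_w(a)=\sigma(a-w_1-w_2)+w_2-w_1,
\]
and $|\sigma_w-\sigma|\le4|w|$.

Let the curve be ambiguous, with vector $w$. Choose disjoint discs $I,J$ with rational centers and radii, and an integer $n$, such that over $[n,\infty)$ we have $\Phi\in I$ on the graph of $\sigma$ and $\Phi\in J$ on the graph of $\sigma_w$. In particular $\sigma(n)\ne\sigma_w(n)$. Choose a rational $y$ strictly between these two numbers. Label the curve by $(w,I,J,n,y)$ and by the sign of $\sigma_w(n)-\sigma(n)$. There are countably many labels.

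Let $\sigma$ and $\sigma'$ have the same label, say with positive sign. The graphs of $\sigma'$ and $\sigma_w$ do not meet over $[n,\infty)$, because $I\cap J=\emptyset$. Since $\sigma'(n)<y<\sigma_w(n)$, continuity gives
\[
\sigma'<\sigma_w\le\sigma+4|w|\qquad\text{on }[n,\infty).
\]
By symmetry, $\sigma<\sigma'+4|w|$ there as well. So the two curves are equivalent. The case of negative sign is the same.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lamperti}]
We first choose a normalization which does not depend on the curve. Let $\theta\in(0,1)$. If $\PP(\xi\ne0)>\theta$, let $N_\theta(\xi)$ be the unique $a>0$ with
\[
\E\Big[\frac{|\xi|}{a+|\xi|}\Big]=\theta .
\]
Otherwise let $N_\theta(\xi)=1$. The laws with $\PP(\xi\ne0)>\theta$ form a weakly open set. On this set $N_\theta$ is weakly continuous, because the expectation is strictly decreasing in $a$, and $N_\theta(k\xi)=kN_\theta(\xi)$ for $k>0$. Consider the countably many functions
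\[
\Phi(s)=\E\exp\Big(\frac{i}{N_\theta(S(e^s))}\sum_{j=1}^mb_j\,S(u^{(j)}\cdot e^s)\Big),
\]
where $m\ge1$ and $\theta$, $b_j$, $u^{(j)}$ are rational. By Lemma~\ref{lem:cross}, the curves which are ambiguous for at least one of them lie in countably many classes. Take one curve from each class.

Let $Z$ be a scaling limit along a curve $t$ outside these classes. The sets $U_\theta=\{w:\PP(Z(e^w)\ne0)>\theta\}$ are open and increase to $\R^2$ as $\theta\downarrow0$. Take $\theta$ so small that $0\in U_\theta$. For $w\in U_\theta$,
\[
\lim_{\lambda\to\infty}\Phi(\log t(\lambda)+w)=\E\exp\Big(\frac{i}{N_\theta(Z(e^w))}\sum_{j=1}^mb_j\,Z(u^{(j)}\cdot e^w)\Big).
\]
The right-hand side is continuous in $w$, $b_j$ and $u^{(j)}$. As the curve is not ambiguous, it takes the same value at all rational $w\in U_\theta$, hence at all $w\in U_\theta$. Therefore
\[
\big(Z(e^w\cdot u)\big)_u\eqlaw\big(k(w)Z(u)\big)_u,\qquad k(w)=\frac{N_\theta(Z(e^w))}{N_\theta(Z(1,1))}.
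\]
Since $Z\neq0$, this identity determines $k(w)>0$. So $k$ does not depend on $\theta$, is continuous on $\R^2$, and satisfies $k(w+w')=k(w)k(w')$. It follows that $k(w)=e^{\langle H,w\rangle}$ for some $H\in\R^2$.
\end{proof}

\subsection{Variance asymptotics}\label{sec:var}

Let $\mathbb B=\{\|x_1\|\le1,\ \|x_2\|\le1\}$. An $O(d_1)\times O(d_2)$-invariant measure $\nu$ is determined by its distribution function $u\mapsto\nu(u\cdot\mathbb B)$, $u\in(0,\infty)^2$. Pointwise convergence of such distribution functions to that of $\nu$ implies convergence of the measures. The distribution function of $\mu_\beta$ is a multiple of $u^\beta$.

\begin{proposition}\label{prop:generic}
There are countably many equivalence classes of growth curves such that, if $\nu_t\to\nu$ along a curve outside these classes, then $\nu=\mu_\beta$ for some $\beta\in[0,d_1]\times[0,d_2]$.
\end{proposition}

\begin{proof}
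Let $h$ range over a countable measure-determining subset of $C_c(\R^d)$, and set $\Phi_h(s)=\int h\,d\nu_{e^s}$. We remove the classes of the curves which are ambiguous for some $\Phi_h$. By Lemma~\ref{lem:cross} there are countably many. A change of variables in \eqref{eq:nu} gives
\begin{equation}\label{eq:shift}
\int h\,d\nu_{u\cdot t}=\frac{\int h(x/u)\,\nu_t(dx)}{\int g_D(x/u)\,\nu_t(dx)} .
\end{equation}
Suppose that $\nu_t\to\nu$ along one of the remaining curves. The denominator in \eqref{eq:shift} tends to $k(u)=\int g_D(x/u)\,\nu(dx)$. This function is continuous, and it is positive by Lemma~\ref{lem:compact}(ii) applied to $A=u\cdot D$. As the curve is not ambiguous,
\[
\int h(x/u)\,\nu(dx)=k(u)\int h\,d\nu
\]
whenever $\log u\in\mathbb Q^2$, and by continuity for all $u$. Thus $\nu(u\cdot A)=k(u)\nu(A)$ for all Borel sets $A$. The function $k$ is then multiplicative, so $k(u)=u^\beta$ for some $\beta\in\R^2$, and
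\[
\nu(u\cdot\mathbb B)=u^\beta\,\nu(\mathbb B).
\]
Here $\nu(\mathbb B)>0$ because $\nu\neq0$. Monotonicity in $u$ gives $\beta_i\ge0$, and Lemma~\ref{lem:compact}(ii) gives $\beta_i\le d_i$. By Lemma~\ref{lem:compact}(i), $\nu=\mu_\beta$.
\end{proof}

\begin{remark}\label{rem:pproof}
For $p$ blocks one argues as follows. Suppose that $\nu_{e^{\lambda\gamma}}$ converges to a measure which is not of the form $\mu_\beta$. The convergence in \eqref{eq:shift} is locally uniform in $u$. So there are $h$, disjoint rational intervals $I,J$, a rational open ball $U\subset\R^p$ and an integer $n$ such that
\[
\Phi_h(\lambda\gamma)\in I,\qquad\Phi_h(\lambda\gamma+w)\in J\qquad\text{for all }\lambda\ge n,\ w\in U .
\]
If $\gamma$ and $\gamma'$ share these data, then $\pm(\gamma'-\gamma)\notin\bigcup_{\lambda\ge n}\lambda^{-1}U$. This union contains the part of an open cone near its vertex $0$. Hence each sufficiently small piece of the set of $\gamma$ with given data lies in the graph of a Lipschitz function of $p-1$ variables.
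\end{remark}

\begin{proposition}\label{prop:tame}
Under Assumption~\ref{ass:tame}, the limit $\tau(\gamma)$ exists for every $\gamma$. There is a finite set $E$ such that, if $t\to\infty$ and $\log t_2/\log t_1\to\alpha\in(0,\infty)\setminus E$, then $\nu_t\to\mu_\beta$ with $\beta=\nabla\tau(1,\alpha)\in[0,d_1]\times[0,d_2]$. Moreover, $t^{\bd}m_t^R/V(t)$ has a finite positive limit.
\end{proposition}

\begin{proof}
For $s\in(0,\infty)^2$ we have $V(e^s)=\vol(A_s)$, where in case (a)
\[
A_s=\{(x,y):x\in e^s\cdot\mathbb B,\ 0<y<C(x)^R\}.
\]
In case (b) we add variables $\xi^{(1)},\dots,\xi^{(R)}\in(0,1)^m$ and replace $C(x)^R$ by $\prod_{j}k(\|x_1\|,\|x_2\|,\xi^{(j)})$. In both cases the family $(A_s)$ is definable. Its members lie in the cube of half-side $e^{|s|}$ for large $|s|$, and $\vol(A_s)\ge V(1,1)>0$. Proposition~\ref{prop:volume} gives the existence of $\tau$ and, outside a finite set of $\alpha$,
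\[
\frac{V(u\cdot t)}{V(t)}\longrightarrow u^\beta,\qquad u\in(0,\infty)^2 .
\]
In particular $\beta_i\ge0$. The left-hand side is the distribution function of the measure $\big(t^{\bd}m_t^R/V(t)\big)\nu_t$, which therefore converges to a positive multiple of $\mu_\beta$. Integrating $g_D$ shows that the prefactor converges to this multiple. Hence $\nu_t\to\mu_\beta$, and $\beta_i\le d_i$ by Lemma~\ref{lem:compact}(ii).
\end{proof}

The next lemma is a two-variable form of the monotone density theorem \cite[Theorem 1.7.2]{BGT}.

\begin{lemma}\label{lem:density}
Suppose that $\nu_t\to\nu$ along a sequence. Suppose that, for some $\kappa\in\R^2$ and on each compact rectangle of $(0,\infty)^2$, the function $r\mapsto r^\kappa|c(t\cdot r)|$ is eventually monotone in each variable, in directions which do not depend on $t$. Then $|C_t|\to K$ almost everywhere, where $K^R\,dx$ is the absolutely continuous part of $\nu$ and $K\ge0$.
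\end{lemma}

\begin{proof}
Let $h_t(r)=\big(r^\kappa|c(t\cdot r)|/m_t\big)^R$. In polar coordinates in each block, $h_t(r)\,dr$ is the radial part of $\nu_t$ multiplied by a fixed positive continuous function. So it converges on $(0,\infty)^2$ to a measure $\pi$.

Fix $r$ and a small $\delta>0$. By monotonicity, $h_t(r)$ eventually lies between the averages of $h_t$ over two opposite squares of side $\delta$ with a corner at $r$. Hence $h_t$ is eventually bounded on each compact set, uniformly in $t$, and $\pi$ has a locally bounded density $h$. Letting $t\to\infty$ and then $\delta\to0$, we get $h_t(r)\to h(r)$ at every Lebesgue point of $h$. Thus, outside the null set $\{x_1=0\}\cup\{x_2=0\}$, the measure $\nu$ is absolutely continuous and its density is the almost everywhere limit of $C_t^R$.
\end{proof}

\subsection{Proofs of limit theorems}\label{sec:lt}

\subsubsection{Dominating chaos}

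Let $X_t(x)=m_t^{-1/2}B_{t\cdot x}$. This field has covariance $C_t$.

\begin{proposition}\label{prop:reduction}
Let $t\to\infty$ and let $f$ be a test function.
\begin{itemize}
\item[(i)] If $C\notin L^R(\R^d)$, then $\Var Y_t(\one_D)\sim R!\,a_R^2\,t^{2\bd}m_t^R$ and
\[
\widetilde Y_t(f)-\frac{\sgn(a_R)}{\sqrt{R!}}\int f(x)\,\wick{X_t(x)^R}\,dx\longrightarrow0\qquad\text{in }L^2 .
\]
\item[(ii)] If $C\in L^R(\R^d)$, then $\nu_t\to\delta_0/\vol(D)$ and $t^{-\bd}\Var Y_t(f)\to\sigma^2\int f^2$, where $\sigma^2=\sum_{q\ge R}q!\,a_q^2\int C^q>0$.
\end{itemize}
In both cases, $\Var\widetilde Y_t(f)-\int g_f\,d\nu_t\to0$.
\end{proposition}

\begin{proof}
(i) The $R$th chaotic component of $Y_t(f)$ is $a_R\,t^{\bd}m_t^{R/2}\int f\,\wick{X_t^R}$. Its variance is $R!\,a_R^2\,t^{2\bd}m_t^R\int g_f\,d\nu_t$. Let $Q$ be the support of $g_f$, and let $\delta>0$. By \eqref{eq:var}, the total variance of the other components, divided by $t^{2\bd}m_t^R$, is at most a constant times
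\[
m_t^{-R}\int_Q|C(t\cdot x)|^{R+1}dx\le\delta\,\nu_t(Q)+\frac{\vol\{|C|>\delta\}}{t^{\bd}m_t^R}.
\]
The set $\{|C|>\delta\}$ is bounded. Also $t^{\bd}m_t^R=\int C(x)^Rg_D(x/t)\,dx\to\infty$ by Fatou's lemma. Since $\nu_t(Q)$ is bounded and $\delta$ is arbitrary, the other components are negligible.

(ii) Rewrite \eqref{eq:var} as $t^{-\bd}\Var Y_t(f)=\sum_qq!\,a_q^2\int C(x)^qg_f(x/t)\,dx$ and use dominated convergence. The same argument gives the limit of $\nu_t$. Each $\int C^q$ is non-negative, being a limit of normalized variances, and $\int C^R>0$.
\end{proof}

\subsubsection{Convergence of Wick powers}

\begin{proposition}\label{prop:wick}
Let $q\ge2$, and let $X_n$ be continuous centered stationary Gaussian fields on $\R^d$ with covariances $\Gamma_n$. Suppose that $(\Gamma_n)$ is bounded in $L^q_{\rm loc}$, that $\Gamma_n\to K$ locally in measure, and that $\Gamma_n^q\,dx\to\nu$. Then $K$ and $\nu'=\nu-K^q\,dx$ are positive definite, and for every test function $f$,
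\[
\frac1{\sqrt{q!}}\int f(x)\,\wick{X_n(x)^q}\,dx\convlaw W_{K,q}(f)+G_{\nu'}(f),
\]
where the two terms are independent.
\end{proposition}

\begin{proof}
By Fatou's lemma $K\in L^q_{\rm loc}$. By Vitali's theorem $\Gamma_n\to K$ in $L^b_{\rm loc}$ for every $1\le b<q$. In particular $K$ is positive definite.

\textbf{I. The smoothed part.} Let
\[
F_n^\varepsilon=\frac1{\sqrt{q!}}\int f(x)\,\wick{(X_n*\chi_\varepsilon)(x)^q}\,dx .
\]
For fixed $\varepsilon$, the functions $\Gamma_n*\chi_\varepsilon$ and $\Gamma_n*\chi_\varepsilon*\chi_\varepsilon$ converge locally uniformly to $K*\chi_\varepsilon$ and $K*\chi_\varepsilon*\chi_\varepsilon$. Cut the support of $f$ into small cubes, and freeze $X_n*\chi_\varepsilon$ at their centers. This changes $F_n^\varepsilon$ by an amount which is small in $L^2$, uniformly in $n$. The resulting finite sum is a polynomial in a Gaussian vector, and both its coefficients and the covariance matrix converge. Hence $F_n^\varepsilon$ converges in law to the term of index $\varepsilon$ in \eqref{eq:wick}.

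By a diagonal argument we can choose $\varepsilon_n\to0$ so slowly that $F_n:=F_n^{\varepsilon_n}\convlaw W_{K,q}(f)$, and that
\[
\Gamma_n^{(1)}:=\Gamma_n*\chi_{\varepsilon_n}\to K,\qquad\Gamma_n^{(2)}:=\Gamma_n*\chi_{\varepsilon_n}*\chi_{\varepsilon_n}\to K\qquad\text{in }L^q_{\rm loc}.
\]
Put also $\Gamma_n^{(0)}=\Gamma_n$.

\textbf{II. The remainder.} Let $G_n=I_q(h_n)=\frac1{\sqrt{q!}}\int f\,\wick{X_n^q}-F_n$. The cross-covariance of $X_n$ and $X_n*\chi_{\varepsilon_n}$ is $\Gamma_n^{(1)}$. Therefore
\begin{align*}
\E[G_n^2]&=\int g_f\Big((\Gamma_n^{(0)})^q-2(\Gamma_n^{(1)})^q+(\Gamma_n^{(2)})^q\Big)\longrightarrow\int g_f\,d\nu',\\
\E[F_nG_n]&=\int g_f\Big((\Gamma_n^{(1)})^q-(\Gamma_n^{(2)})^q\Big)\longrightarrow0 .
\end{align*}
The first line shows that $\nu'$ is positive definite.

\textbf{III. Contractions.} Fix $1\le r<q$ and let $(r_1,r_2,r_3,r_4)=(r,q-r,r,q-r)$. With indices taken modulo $4$,
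\begin{equation}\label{eq:contr}
q!^2\,\|h_n\otimes_rh_n\|^2=\sum_{e\in\{0,1\}^4}(-1)^{e_1+\dots+e_4}\int_{(\R^d)^4}\prod_{j=1}^4f(x^{(j)})\,\Gamma_n^{(e_j+e_{j+1})}\big(x^{(j)}-x^{(j+1)}\big)^{r_j}\,dx^{(j)} .
\end{equation}
Let $A$ be the support of $f$. Young's convolution inequality on the bounded set $A-A$ gives
\[
\int_{A^4}\prod_{j=1}^4\big|k_j(x^{(j)}-x^{(j+1)})\big|\,dx^{(j)}\le\mathrm{const}\,\prod_{j=1}^4\|k_j\|_{L^{p_j}(A-A)}
\]
whenever $p_j\ge1$ and $\sum_j1/p_j\le3$. Take $b=q-\frac12$ and $p_j=b/r_j$. Then $p_j\ge1$ and $\sum_j1/p_j=2q/b\le3$. Each $\Gamma_n^{(i)}$ converges to $K$ in $L^b_{\rm loc}$, so its $r_j$th power converges to $K^{r_j}$ in $L^{p_j}_{\rm loc}$. Hence the sixteen integrals in \eqref{eq:contr} have the same finite limit. Their signs add up to zero, so $\|h_n\otimes_rh_n\|\to0$. Lemma~\ref{lem:indep} concludes the proof.
\end{proof}

\begin{corollary}\label{cor:limit}
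Suppose that $\nu_t\to\nu$ and $C_t\to K$ locally in measure, along a sequence $t\to\infty$. Then $K$ and $\nu'=\nu-K^R\,dx$ are positive definite, and $\widetilde Y_t(f)\convlaw\sgn(a_R)W_{K,R}(f)+G_{\nu'}(f)$, with independent terms.
\end{corollary}

\begin{proof}
If $C\notin L^R(\R^d)$, combine Propositions~\ref{prop:reduction}(i) and~\ref{prop:wick}.

If $C\in L^R(\R^d)$, then $\nu=\delta_0/\vol(D)$ and $K=0$, and the claim is the Breuer--Major theorem for anisotropic windows. For completeness, fix $q\ge R$. The covariances $\Gamma(x)=(t^{\bd})^{1/q}C(t\cdot x)$ are bounded in $L^q$ and tend to $0$ in $L^q$ outside every neighbourhood of the origin. Also $\Gamma^q\,dx\to(\int C^q)\delta_0$. By Proposition~\ref{prop:wick}, the $q$th chaotic component of $t^{-\bd/2}Y_t(f)$ is asymptotically Gaussian. Its variance converges and is at most $q!\,a_q^2\int C^R\int f^2$, which is summable in $q$. Theorem~\ref{thm:631} and Proposition~\ref{prop:reduction}(ii) give the claim.
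\end{proof}

\subsubsection{Proofs of Theorems~\ref{thm:generic}, \ref{thm:tame} and~\ref{thm:all}}

\begin{proof}[Proof of Theorem~\ref{thm:all}]
By Lemma~\ref{lem:compact}, (c) holds along a subsequence. The same lemma and the last assertion of Proposition~\ref{prop:reduction} show that (b) and (c) are equivalent. This part does not use Assumption~\ref{ass:mono}.

If (c) holds, Lemma~\ref{lem:density} gives $C_t\to K$ almost everywhere. Corollary~\ref{cor:limit} then gives (a), with the stated limit. The variance of this limit is $\int g_f\,d\nu$.

Conversely, suppose (a). By what we have just proved, for every limit point $\nu$ of $(\nu_t)$ the number $\int g_f\,d\nu$ is the variance of the limit law of $\widetilde Y_t(f)$. By Lemma~\ref{lem:compact}(iii) there is only one limit point, so (c) holds.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:generic}]
Take one critical curve from each class of Proposition~\ref{prop:generic}. Along a curve outside these classes, convergence of the variances implies that $\nu_t$ converges, as in the previous proof. Hence $\nu_t\to\mu_\beta$.

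If $\beta_1\beta_2=0$, then $\mu_\beta$ is carried by the closed null set $\{x_1=0\}\cup\{x_2=0\}$. So $\int_QC_t^R\to0$ for every compact $Q$ disjoint from this set, and $C_t\to0$ locally in measure. Corollary~\ref{cor:limit} gives the limit $G_{\mu_\beta}(f)$. If $\beta_1\beta_2>0$ and Assumption~\ref{ass:mono} holds, then $\mu_\beta=K_\beta^R\,dx$, and Theorem~\ref{thm:all} gives the limit $\sgn(a_R)W_{K_\beta,R}(f)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:tame}]
Proposition~\ref{prop:tame} gives $\nu_t\to\mu_\beta$. Together with Proposition~\ref{prop:reduction}, it also gives the asymptotics of the variance. In case (b) we conclude by Theorem~\ref{thm:all}.

In case (a), apply Lemma~\ref{lem:direction}(ii) to the definable sets of those $s$ where $c(e^s)$ fails to be locally $C^1$, where $c(e^s)\ge0$, and where $\partial_ic(e^s)\ge0$, $i=1,2$. The first of these sets has empty interior by (O3). After adding finitely many points to $E$, we find a region
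\[
\{s:\ s_1>n,\ |s_2/s_1-\alpha|<1/n\}
\]
on which $c(e^s)$ is $C^1$, has constant sign, and is monotone in each variable. For every compact $Q\subset(0,\infty)^2$, the set $\log(t\cdot Q)$ eventually lies in this region. So Lemma~\ref{lem:density} applies with $\kappa=0$. It gives $C_t\to K$ or $C_t\to-K$ almost everywhere, where $K=0$ if $\beta_1\beta_2=0$ and $K=K_\beta$ otherwise. The limit is positive definite by Corollary~\ref{cor:limit}, so it equals $K$. The same corollary gives $\widetilde Y_t(f)\convlaw Z_\beta(f)$.
\end{proof}

\subsubsection{Proof of Theorem~\ref{thm:sharp}}

\begin{proof}
Choose a probability measure on $(0,\infty)$ whose set of atoms is $E$. Let $\zeta:(0,1)\to(0,\infty)$ be a non-increasing function with this distribution under Lebesgue measure. Put $\epsilon=1/(3R)$ and, for $v\in[0,1]$,
\[
\rho_1(v)=\epsilon+\epsilon\int_v^1\frac{\zeta(y)}{1+\zeta(y)}\,dy,\qquad\rho_2(v)=\epsilon+\epsilon\int_0^v\frac{dy}{1+\zeta(y)} .
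\]
These functions are strictly monotone, with values in $[\epsilon,2\epsilon]$. The mixture of Cauchy covariances
\[
C(x)=\int_0^1(1+\|x_1\|^2)^{-\rho_1(v)/2}(1+\|x_2\|^2)^{-\rho_2(v)/2}\,dv
\]
is smooth and satisfies Assumptions~\ref{ass:basic} and~\ref{ass:mono}.

Fix $\alpha>0$, and let $t=(\lambda,\lambda^\alpha)$ and $L=\rho_1+\alpha\rho_2$. Almost everywhere $L'=\epsilon(\alpha-\zeta)/(1+\zeta)$, which is non-decreasing. So $L$ is convex, and its minimizers form an interval $J$. This interval has positive length if and only if $\alpha\in E$. Let $N_\lambda=\int_0^1\lambda^{-L(v)}dv$. The probability measures $N_\lambda^{-1}\lambda^{-L(v)}dv$ converge weakly to the uniform law $\pi$ on $J$, which is a Dirac mass when $J$ is a point. Hence, for $x_1,x_2\ne0$,
\[
\frac{C(t\cdot x)}{N_\lambda}\longrightarrow K_0(x):=\int_J\|x_1\|^{-\rho_1(v)}\|x_2\|^{-\rho_2(v)}\,\pi(dv).
\]
The left-hand side is at most $\prod_i\max(1,\|x_i\|^{-2\epsilon})$, which belongs to $L^R_{\rm loc}$. So $\nu_t$ converges to a positive multiple $\nu$ of $K_0^R\,dx$.

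If $\alpha\notin E$, then $K_0$ is a product of powers. Let $\alpha\in E$. In the variables $s_i=\log\|x_i\|$, the derivative $\partial_1\partial_2\log K_0$ is the covariance of $\rho_1$ and $\rho_2$ under a law equivalent to $\pi$. It is negative, since $\rho_1+\alpha\rho_2$ is constant on $J$ and $\rho_2$ is not. Thus $\nu$ is not a product measure.
\end{proof}

\begin{remark}
For $\alpha\in E$, the scaling limit of $S(t)=Y_t(\one_D)$ in this example is a multiple of $Z(u)=W_{K_0,R}(\one_{u\cdot D})$. As a function of $a$, the variance of $Z(e^a,1)$ is the Laplace transform of a positive measure which is not a point mass. It is therefore not an exponential, and $Z$ is not multi-self-similar. This shows the sharpness of Theorem~\ref{thm:lamperti}.

At the other extreme, let $\zeta$ be a decreasing bijection onto $(0,\infty)$. Then the limits along all power curves are separable, and they are pairwise different. So the picture of a single scaling transition does not hold in general, whereas separability outside a countable set does.
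\end{remark}

\appendix
\section{Some results on volumes of growing definable sets}\label{sec:app}

We work in a fixed o-minimal expansion of $(\R,+,\cdot,\exp)$. For $\gamma\in(0,\infty)^2$, we write $s\rightsquigarrow\gamma$ if $s=\lambda\gamma'$ with $\lambda\to\infty$ and $\gamma'\to\gamma$. A property holds for \emph{generic} $\gamma$ if it holds outside a closed definable cone with empty interior. In the plane, such a cone is a finite union of rays.

\begin{lemma}\label{lem:direction}
Let $k,h:(0,\infty)^2\to\R$ and $A\subset(0,\infty)^2$ be definable, with $h(s)=O(|s|)$ as $|s|\to\infty$. The following hold for generic $\gamma$.
\begin{itemize}
\item[(i)] The function $k(s)$ has a limit in $[-\infty,\infty]$ as $s\rightsquigarrow\gamma$.
\item[(ii)] The points $\lambda\gamma'$, with $\lambda$ large and $\gamma'$ near $\gamma$, are either all in $A$ or all outside $A$.
\item[(iii)] The function $\bar h(\gamma)=\lim_{\lambda\to\infty}h(\lambda\gamma)/\lambda$ is $C^1$ near $\gamma$. Moreover, $h(s+w)-h(s)\to\langle\nabla\bar h(\gamma),w\rangle$ as $s\rightsquigarrow\gamma$, uniformly for bounded $w$.
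\end{itemize}
\end{lemma}

\begin{proof}
(i) Replacing $k$ by $k/(1+|k|)$, we may assume that $k$ is bounded. By (O1), $\bar k(\gamma)=\lim_\lambda k(\lambda\gamma)$ exists. The functions $\bar k$ and
\[
\Lambda_n(\gamma)=\inf\{\Lambda\ge1:\ |k(\lambda\gamma)-\bar k(\gamma)|\le1/n\text{ for all }\lambda>\Lambda\},\qquad n\ge1,
\]
are finite and definable. The conclusion holds at every $\gamma$ where all of them are continuous. By (O3) and Baire's theorem, the set where it fails has empty interior. This set is a definable cone, so by (O3) its closure has empty interior too.

(ii) Apply (i) to $k=\one_A$.

(iii) The limit $\bar h$ exists everywhere by (O1). Put $h_\lambda(\gamma)=h(\lambda\gamma)/\lambda$. Apply (ii) to the set where $h$ fails to be locally $C^1$, and (i) to the partial derivatives of $h$, extended by $0$ on that set. Near a generic point, $h_\lambda$ is then $C^1$ for large $\lambda$, and $\partial_ih_\lambda$ converges locally uniformly, as a function with values in $[-\infty,\infty]$, to a continuous definable function $k_i$.

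The set $\{|k_i|=\infty\}$ has empty interior, because $h_\lambda$ is locally bounded, uniformly for large $\lambda$. We add its closure to the exceptional cone. Outside the enlarged cone, $\bar h$ is $C^1$ with gradient $(k_1,k_2)$, and $\nabla h(s)\to\nabla\bar h(\gamma)$ as $s\rightsquigarrow\gamma$. The mean value theorem concludes the proof.
\end{proof}

The next lemma uses Blaschke's shaking, the one-sided version of Steiner symmetrization.

\begin{lemma}\label{lem:shake}
Let $(A_s)$ be a definable family of subsets of $\R^{n+1}$ of positive volume, with $A_s\subset[-e^{l(s)},e^{l(s)}]^{n+1}$ and $l(s)\ge n+1$. There is a definable function $\psi(s,z)$, $z\in\R^n$, which is $(2n+1)$-Lipschitz in $z$ for the supremum norm and satisfies
\begin{equation}\label{eq:psi}
\vol(A_s)=\int_{\R^n}e^{\psi(s,z)}\,dz,\qquad\psi(s,z)\le(n+2)\,l(s)-|z| .
\end{equation}
\end{lemma}

\begin{proof}
For $j=1,\dots,n+1$ in turn, replace each section of the set parallel to the $j$th axis by the interval $(0,a)$, where $a$ is the length of the section. Each step preserves the volume by Fubini's theorem, and it preserves definability by (O2). After step $j$, the set is stable under decreasing the $j$th coordinate within $(0,\infty)$. Later steps keep this property, since sections in another direction only grow when the $j$th coordinate decreases. We end with a set $A_s^*\subset(0,2e^{l})^{n+1}$, of the same volume as $A_s$, which is stable under decreasing any coordinate.

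Use the coordinates $\varrho\,(e^{z_1},\dots,e^{z_n},1)$ on $(0,\infty)^{n+1}$. The volume element is $\varrho^ne^{z_1+\dots+z_n}\,d\varrho\,dz$. For each $z$, the corresponding ray meets $A_s^*$ in an interval with endpoints $0$ and $\varrho(s,z)>0$. Hence the identity in \eqref{eq:psi} holds with
\[
\psi(s,z)=(n+1)\log\varrho(s,z)+z_1+\dots+z_n-\log(n+1).
\]
Stability under decreasing coordinates gives $\varrho(s,z')\ge e^{-|z-z'|}\varrho(s,z)$, which proves the Lipschitz bound. Finally, put $z_0=0$ and $\bar z=\max_{0\le j\le n}z_j$. Then $\varrho(s,z)\le2e^{l-\bar z}$, so
\[
\psi(s,z)\le(n+1)(l+\log2)-\sum_{j=0}^n(\bar z-z_j)\le(n+2)\,l-|z| .\qedhere
\]
\end{proof}

Suppose in addition that $l=l(s)\to\infty$ and that $\vol(A_s)$ is bounded away from zero. Let $Q_s=\{|z|\le(n+4)\,l\}$. Then \eqref{eq:psi} has three consequences for large $l$.
\begin{itemize}
\item[(P1)] We have $\int_{\R^n\setminus Q_s}e^{\psi}\le e^{-l}$. Hence $\int_{Q_s}e^\psi\sim\vol(A_s)$.
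\item[(P2)] We have $-l\le\max_z\psi\le(n+2)\,l$, where the lower bound follows from (P1) and $\vol(Q_s)=O(l^n)$. Hence every maximizer satisfies $|z|\le(n+3)\,l$.
\item[(P3)] We have $\psi=O(l)$ on $2Q_s$, by (P2) and the Lipschitz bound.
\end{itemize}

\begin{proposition}\label{prop:volume}
Let $(A_s)_{s\in(0,\infty)^2}$ be a definable family of subsets of $\R^{n+1}$, and let $v(s)=\vol(A_s)$. Suppose that there is $b>0$ such that $A_s\subset[-e^{b|s|},e^{b|s|}]^{n+1}$ and $v(s)\ge1/b$ for large $|s|$. Then $\tau(\gamma)=\lim_{\lambda\to\infty}\lambda^{-1}\log v(\lambda\gamma)$ exists for all $\gamma$. For generic $\gamma$, the function $\tau$ is $C^1$ near $\gamma$ and
\[
\frac{v(s+w)}{v(s)}\longrightarrow e^{\langle\nabla\tau(\gamma),w\rangle}\qquad\text{as }s\rightsquigarrow\gamma,\quad\text{for all }w\in\R^2 .
\]
\end{proposition}

\begin{proof}
All functions of $s$ below are defined for large $|s|$ and extended by $0$.

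\textbf{I. The definable factor.} Apply Lemma~\ref{lem:shake} with $l(s)=b|s|$, and let $M(s)=\max_z\psi(s,z)$. This function is definable, and $M(s)=O(|s|)$ by (P2). Consider the definable sets
\[
A_s'=\big\{(z,y):\ z\in Q_s,\ 0<y<e^{\psi(s,z)-M(s)}\big\},\qquad v'(s)=\vol(A_s').
\]
By (P1),
\begin{equation}\label{eq:factor}
v(s)\sim e^{M(s)}\,v'(s)\qquad\text{as }|s|\to\infty .
\end{equation}
By (P2), $Q_s$ contains the unit cube around a maximizer of $\psi$. So the Lipschitz bound shows that $v'$ is bounded away from zero. Also $v'(s)=O(|s|^n)$. Thus $\log v=M+O(\log|s|)$, and $\tau=\bar M$ exists. In view of Lemma~\ref{lem:direction}(iii) for $M$ and of \eqref{eq:factor}, it remains to prove that, for generic $\gamma$,
\begin{equation}\label{eq:slow}
v'(s+w)/v'(s)\longrightarrow1\qquad\text{as }s\rightsquigarrow\gamma .
\end{equation}
It is enough to do this for $w\in[0,1]^2$, since these vectors generate the group $\R^2$.

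\textbf{II. The slowly varying factor.} Apply Lemma~\ref{lem:shake} to $A_s'$, with $l'(s)=\log((n+4)b|s|)$. We obtain a function $\psi'$ and cubes $Q_s'$ of side $O(\log|s|)$. Since $l'(s+w)-l'(s)\to0$, the bound in \eqref{eq:psi} gives
\begin{equation}\label{eq:vprime}
v'(s+w)\sim\int_{Q_s'}e^{\psi'(s+w,z)}\,dz,\qquad w\in[0,1]^2 .
\end{equation}
Let
\[
\delta(s)=\sup\big\{|\psi'(s+w,z)-\psi'(s,z)|:\ w\in[0,1]^2,\ z\in Q_s'\big\},
\]
which is finite by (P3). By (O4), there are definable $w(s)\in[0,1]^2$ and $z(s)\in Q_s'$ at which this difference is at least $\delta(s)/2$. Put $h(s)=\psi'(s,z(s))$ and $s^+=s+w(s)$. The Lipschitz bound for $\psi'(s^+,\cdot)$ yields
\[
\tfrac12\,\delta(s)\le|\psi'(s^+,z(s))-\psi'(s,z(s))|\le(2n+1)\,|z(s^+)-z(s)|+|h(s^+)-h(s)| .
\]
The coordinates of $z(s)$ and the function $h(s)$ are definable, and they are $O(\log|s|)$ by (P3). So their homogeneous limits in Lemma~\ref{lem:direction}(iii) vanish. For generic $\gamma$, their increments over bounded distances therefore tend to $0$ as $s\rightsquigarrow\gamma$. Hence $\delta(s)\to0$, and \eqref{eq:slow} follows from \eqref{eq:vprime}.
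\end{proof}

\end{document}
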